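\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathfrak{s}}

\title{Embedding sums of lens spaces in $S^4$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Using the linking form and one Fourier coefficient of the $d$ invariant of each summand to pair off the summands, we give a short proof of Donald's classification of the connected sums of lens spaces which embed smoothly in $S^4$. No lattice embeddings are needed. The argument also recovers his constraints on Seifert manifolds with non-orientable base or vanishing Euler invariant.
\end{abstract}
\maketitle

\section{Introduction}

No lens space embeds in $S^4$, but some connected sums of lens spaces do. We give a new proof of the theorem of Donald which identifies them in the smooth category. For coprime $p>q>0$, let $L(p,q)$ denote the result of $-p/q$-surgery on the unknot. We write $\cong$ for orientation-preserving diffeomorphism.

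\begin{Thm}[Donald \cite{donald}]\label{sums}
A connected sum $L=\#_{i=1}^h L(p_i,q_i)$ admits a smooth embedding in $S^4$ exactly when all of the $p_i$ are odd and $L\cong Y\#-Y$ for some 3-manifold $Y$.
\end{Thm}

The embeddings are due to Zeeman \cite{zeeman}, the parity condition to Kawauchi and Kojima \cite{KK}, and the case $h=2$ to Gilmer--Livingston \cite{GL} and Fintushel--Stern \cite{FS}. For general $h$, Donald applies Donaldson's theorem on both sides of the embedding. He then uses Lisca's analysis of linear lattices \cite{lisca}, \cite{lisca2}, followed by a further study of bad components. This is also the route described in the survey \cite{AMP}, and we know of no other in the literature.

Our argument can be summarised as follows. The group $H_1(L)$ is the sum of the cyclic groups $C_i=H_1(L(p_i,q_i))$. Let $A$ be the subgroup which dies on one side of the embedding. The linking form shows that $A$ meets each $C_i$ trivially. The $d$ invariant of $L$ vanishes on $A$, so the Fourier coefficient belonging to a generator of $C_i$ has to be cancelled by a coefficient from some other $C_j$. Since the linking form vanishes on $A$, the assignment $i\mapsto j$ is an involution. Comparing two polynomials with four terms each then shows that paired summands are mirror images. Of the $d$ invariant we use only additivity, vanishing on boundaries of rational balls, and the formula for a single lens space.

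The closest earlier work is that of Miller Eismeier \cite{ME}. He observed that the Fourier transform of the $d$ invariant of a sum of lens spaces is supported on the summands and is non-zero at their non-trivial characters, and we take this idea from him. He applied it to integer homology cobordisms between two such sums, recovering a result of Greene \cite{greene}. In that setting the summands come divided into two sets, with an isomorphism between their homology groups. An embedding comes with no such division, and the new step here is to produce one (Proposition \ref{pairing}). The vanishing of $d$ invariants as an obstruction to embedding already appears in \cite[Section 5]{donald} and \cite{meier}.

Donald proves two more theorems by his lattice analysis, and these also follow from Proposition \ref{pairing}. Let $Y=Y(F;r;(a_1,b_1),\ldots,(a_n,b_n))$ be an oriented Seifert manifold with base surface $F$ and every $a_i>1$, and let $e(Y)=\sum b_i/a_i-r$. Two invariants $(a,b)$ and $(a,b')$ form a complementary pair if $b'\equiv -b$, and a weak complementary pair if $b'\equiv -b^{\pm1}$, modulo $a$.

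\begin{Thm}[Donald \cite{donald}]\label{nonori}
Suppose $F$ is non-orientable and $Y$ embeds smoothly in $S^4$. Then the $(a_i,b_i)$ can be partitioned into weak complementary pairs. Moreover, if $a_i$ and $a_j$ are even then $a_i=a_j$ and $b_j\equiv\pm b_i^{\pm1}$ modulo $a_i$.
\end{Thm}

\begin{Thm}[Donald \cite{donald}]\label{ezero}
Suppose $F$ is orientable, $e(Y)=0$ and $Y$ embeds smoothly in $S^4$. Then the $(a_i,b_i)$ can be partitioned into complementary pairs.
\end{Thm}

For other approaches to Theorem \ref{ezero} when $F=S^2$, see \cite{hillman} and \cite{IM}. We do not consider the results of \cite{donald} on pretzel links.

\medskip
\noindent\textbf{Organisation}.
Section \ref{construction} recalls Zeeman's embeddings. Section \ref{obstruction} collects what we need about linking forms and $d$ invariants, and Theorem \ref{sums} is proved in Section \ref{pairs}. Theorems \ref{nonori} and \ref{ezero} are deduced in Section \ref{seifert}, which plays no part in the proof of Theorem \ref{sums}.

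\section{Constructions}\label{construction}

Zeeman \cite{zeeman} showed that the 2-twist spin of a knot $K$ is a smooth fibred 2-knot in $S^4$, whose fibre is the punctured double branched cover of $K$. This gives one direction of Theorem \ref{sums} in the usual way.

\begin{Prop}\label{embeds}
If $L=\#_{i=1}^h L(p_i,q_i)$ has every $p_i$ odd and $L\cong Y\#-Y$, then $L$ embeds smoothly in $S^4$.
\end{Prop}

\begin{proof}
By uniqueness of prime decompositions, $Y$ is a sum of lens spaces of odd order. It is therefore the double branched cover of a sum of 2-bridge knots. Hence the complement $Y_0$ of an open ball in $Y$ embeds smoothly in $S^4$. A neighbourhood $Y_0\times[0,1]$ has boundary $Y\#-Y$.
\end{proof}

\section{Correction term obstruction}\label{obstruction}

Homology has integer coefficients unless otherwise indicated. Let $M$ be an oriented rational homology 3-sphere. Its linking form
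$$\lambda\colon H_1(M)\times H_1(M)\to\Q/\Z$$
is symmetric and non-degenerate. The spin$^c$ structures on $M$ form a torsor for $H^2(M)$, which we identify with $H_1(M)$ by Poincar\'e duality. Ozsv\'ath and Szab\'o \cite{OS} associate to each spin$^c$ structure $\s$ a correction term $d(M,\s)\in\Q$ with the following properties.
\begin{itemize}
\item[(D1)] $d(M\#M',\s\#\s')=d(M,\s)+d(M',\s')$.
\item[(D2)] If $\s$ extends over a smooth rational homology ball bounded by $M$, then $d(M,\s)=0$.
\item[(D3)] There is an affine identification of the spin$^c$ structures on $L(p,q)$ with $\Z/p$ for which $D(k)=d(L(p,q),k)$ satisfies
$$D(k+q)-D(k)=\frac{p-1-2k}{p}\qquad(0\leq k<p).$$
\end{itemize}
Property (D3) is \cite[Corollary 5.2]{LL}. It also results from subtracting the recursive formula of \cite[Proposition 4.8]{OS} at $k$ from the same formula at $k+q$.

\subsection{Linking forms}
The first lemma is standard.

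\begin{Lem}\label{ball}
Suppose $M$ bounds a smooth rational ball $W$, and let $A$ be the kernel of $H_1(M)\to H_1(W)$. Then $A=A^\perp$ with respect to $\lambda$, and there is a spin$^c$ structure $\s$ with $d(M,\s+a)=0$ for all $a\in A$.
\end{Lem}

\begin{proof}
We compute the image of $H^2(W)\to H^2(M)$ in two ways. By duality it is the image of $H_2(W,M)\to H_1(M)$, which is $A$. On the other hand, $H^2=\operatorname{Hom}(H_1,\Q/\Z)$ for both $W$ and $M$, and $z\in H_1(M)$ corresponds to $\lambda(z,\cdot)$. This homomorphism extends over $H_1(W)$ exactly when it vanishes on $A$, so the image is also $A^\perp$. Now let $\s$ be the restriction of any spin$^c$ structure on $W$ and apply (D2).
\end{proof}

The second side of an embedding enters only through the next lemma; compare \cite{KK}.

\begin{Lem}\label{hyperbolic}
Let $\lambda$ be a symmetric bilinear $\Q/\Z$-valued form on a finite abelian group $A\oplus B$ which vanishes on $A$ and on $B$. Suppose $g\in A\oplus B$ and $\lambda(g,g)$ have the same order $p$. Then $p$ is odd and $\langle g\rangle\cap A=0$.
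\end{Lem}

\begin{proof}
Write $g=a+b$ with $a\in A$ and $b\in B$, so that $\lambda(g,g)=2\lambda(a,b)$. Since $pb=0$, the element $\lambda(a,b)$ is killed by $p$. Its double has order $p$, so $p$ is odd. If $kg\in A$ then $kb=0$. Hence $k\lambda(g,g)=0$, and so $kg=0$.
\end{proof}

\subsection{Correction terms of lens spaces}
For a function $f$ on $\Z/p$ and a $p$th root of unity $\zeta$, put $\hat f(\zeta)=\sum_{k\in\Z/p}f(k)\zeta^{-k}$. The next two statements are known. They express the facts that the $d$ invariants of a lens space recover its Reidemeister torsion and hence its oriented diffeomorphism type \cite{nemethi}, \cite{DW}, \cite{ME}. We prove both directly from (D3).

\begin{Lem}\label{fourier}
Let $f(k)=d(L(p,q),\s+kg)$, where $\s$ is any spin$^c$ structure and $g$ is any generator of $H_1(L(p,q))$. There are $u,c\in\Z/p$, with $u$ a unit, such that
$$(1-\zeta^u)(1-\zeta^{uq})\hat f(\zeta)=2\zeta^c$$
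for every $p$th root of unity $\zeta\neq1$. In particular, $\hat f(\zeta)\neq0$.
\end{Lem}

\begin{proof}
By (D3),
$$D(k+q+1)-D(k+1)-D(k+q)+D(k)=
\begin{cases}2-2/p&\text{if }k\equiv-1,\\ -2/p&\text{otherwise.}\end{cases}$$
Multiplying by $\zeta^{-k}$ and summing gives $(1-\zeta)(1-\zeta^q)\hat D(\zeta)=2\zeta$. The identification in (D3) is affine, so $D(k)=f(uk+l)$ for some $l$ and some unit $u$. Thus $\hat f(\zeta)=\zeta^{-l}\hat D(\zeta^u)$, and we take $c=u-l$.
\end{proof}

\begin{Cor}\label{two}
Let $f$ and $f'$ be functions as in Lemma \ref{fourier} for $L(p,q)$ and $L(p,q')$. If $f+f'$ is constant then $q'\equiv-q^{\pm1}$ modulo $p$, and so $L(p,q')\cong-L(p,q)$.
\end{Cor}

\begin{proof}
Put $s=-q'$. For $\zeta\neq1$ we have $\hat f(\zeta)=-\hat{f'}(\zeta)$. Lemma \ref{fourier} and the identity $-(1-\zeta^{-x})=\zeta^{-x}(1-\zeta^{x})$ give units $u,v$ and some $N$ in $\Z/p$ with
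$$(1-\zeta^u)(1-\zeta^{uq})=\zeta^N(1-\zeta^v)(1-\zeta^{vs}).$$
This is also true for $\zeta=1$. Hence, for all $p$th roots of unity,
$$1+\zeta^{u+uq}-\zeta^u-\zeta^{uq}=\zeta^N+\zeta^{N+v+vs}-\zeta^{N+v}-\zeta^{N+vs}.$$
The functions $\zeta\mapsto\zeta^k$ with $k\in\Z/p$ are linearly independent. There is no cancellation within either side, because the exponents of a positive and a negative term differ by a unit. Comparing positive terms gives $N=0$ or $N=-v-vs$. Comparing negative terms then shows that $\{u,uq\}$ is $\{v,vs\}$ or $\{-v,-vs\}$. Taking ratios, $s=q^{\pm1}$ in $\Z/p$.
\end{proof}

\section{Pairing the summands}\label{pairs}

Let $L=\#_{i=1}^hL_i$ with $L_i=L(p_i,q_i)$, and write
$$H=H_1(L)=C_1\oplus\cdots\oplus C_h,\qquad C_i=H_1(L_i).$$
This sum is orthogonal for $\lambda$. Fix a generator $g_i$ of each $C_i$. As $\lambda$ is non-degenerate on $C_i$, the order of $\lambda(g_i,g_i)$ is $p_i$.

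\begin{Prop}\label{pairing}
Suppose $L$ bounds a smooth rational ball $W$, and that the kernel $A$ of $H\to H_1(W)$ meets every $C_i$ trivially. Then $\{1,\ldots,h\}$ can be partitioned into pairs $\{i,j\}$ such that
\begin{enumerate}
\item $p_i=p_j$, and $g_i+w_i\in A$ for some generator $w_i$ of $C_j$;
\item $q_j\equiv-q_i^{\pm1}$ modulo $p_i$, so that $L_j\cong-L_i$.
\end{enumerate}
\end{Prop}

\begin{proof}
Take $\s=\#\s_i$ from Lemma \ref{ball}. By (D1), the function $\Phi(x)=d(L,\s+x)$ on $H$ is given by
$$\Phi(x_1+\cdots+x_h)=\sum_{i=1}^h d(L_i,\s_i+x_i)\qquad(x_i\in C_i),$$
and it vanishes on $A$. For $z\in H$, let $\chi_z$ be the character $x\mapsto\exp(2\pi\sqrt{-1}\,\lambda(z,x))$. The characters which depend only on $x_i$ are the $\chi_z$ with $z\in C_i$. Expanding each term of the sum in these characters gives
$$\Phi=\sum_{z\in C_1\cup\cdots\cup C_h}c_z\chi_z.$$
Only the $i$th term contributes to $c_{g_i}$. Thus $c_{g_i}=\hat f(\zeta)/p_i$, where $f(k)=d(L_i,\s_i+kg_i)$ and $\zeta=\chi_{g_i}(g_i)\neq1$. By Lemma \ref{fourier}, $c_{g_i}\neq0$.

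Now restrict to $A$. Distinct characters of $A$ are linearly independent and $\Phi|_A=0$, so $\chi_{g_i}$ agrees on $A$ with $\chi_z$ for some $z\neq g_i$ in $C_1\cup\cdots\cup C_h$. This means that $g_i-z\in A^\perp=A$, and $z\notin C_i$ because $A\cap C_i=0$. Setting $w_i=-z$, we have found for every $i$ an element
$$\alpha_i=g_i+w_i\in A,\qquad\text{with } 0\neq w_i\in C_{\sigma(i)}\text{ and }\sigma(i)\neq i.$$

We claim that $\sigma$ is an involution. Let $j=\sigma(i)$. Since $\lambda$ vanishes on $A$ and different summands are orthogonal,
$$0=\lambda(\alpha_i,\alpha_j)=\lambda(w_i,g_j)+\lambda(g_i,w_j).$$
The first term on the right is non-zero, as $w_i$ is a non-zero element of $C_j$. So the second is non-zero too, which forces $\sigma(j)=i$. The orbits of $\sigma$ will be our pairs.

Every multiple $kg_i+kw_i$ of $\alpha_i$ lies in $A$, which meets $C_i$ and $C_j$ trivially. Hence $kg_i=0$ if and only if $kw_i=0$. So $w_i$ has order $p_i$, and $p_i$ divides $p_j$. By symmetry $p_i=p_j$, which proves (1). Finally, the equations $\Phi(k\alpha_i)=0$ show that
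$$d(L_i,\s_i+kg_i)+d(L_j,\s_j+kw_i)$$
does not depend on $k$, and Corollary \ref{two} gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}]
The conditions are sufficient by Proposition \ref{embeds}. Conversely, a smooth embedding of $L$ cuts $S^4$ into two pieces $U$ and $V$. The Mayer--Vietoris sequence shows that both are rational balls and that the inclusions induce an isomorphism $H\to H_1(U)\oplus H_1(V)$. Therefore $H=A\oplus B$, where $A$ and $B$ are the kernels of the maps to $H_1(U)$ and $H_1(V)$. The linking form vanishes on each by Lemma \ref{ball}. By Lemma \ref{hyperbolic}, every $p_i$ is odd and $A\cap C_i=0$. Proposition \ref{pairing} now gives $L\cong Y\#-Y$, where $Y$ is the sum of one lens space from each pair.
\end{proof}

\section{Seifert manifolds}\label{seifert}

Let $Y$ satisfy the hypotheses of Theorem \ref{nonori} or \ref{ezero}, with $n\geq1$, and put $m=2-\chi(F)$. The standard presentation of $H_1(Y)$ has as generators a regular fibre $t$, curves $x_1,\ldots,x_n$ in a section which encircle the singular fibres, and curves $y_1,\ldots,y_m$ coming from $F$. The relations are $a_ix_i+b_it=0$ together with
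\begin{align*}
&\textstyle\sum x_i+rt=0&&\text{if $F$ is orientable,}\\
&\textstyle\sum x_i+2\sum y_k+rt=0,\quad 2t=0&&\text{if $F$ is non-orientable.}
\end{align*}
In the first case $e(Y)=0$, so $t$ has infinite order and $b_1(Y)=m+1$. In the second, $b_1(Y)=m-1$.

The embedding cuts $S^4$ into pieces $U$ and $V$ with $H_1(Y)=H_1(U)\oplus H_1(V)$. Write $t=(t_U,t_V)$. When $F$ is orientable, we name the pieces so that $t_U$ has infinite order. We use the notation of Section \ref{pairs} for $L=\#_{i=1}^nL(a_i,b_i)$.

\begin{Lem}\label{surgery}
For suitable generators $g_i$, depending only on $Y$, the manifold $L$ bounds a smooth rational ball $W$ such that the kernel $A$ of $H\to H_1(W)$ is the kernel of the map $H\to H_1(U)/\langle t_U\rangle$ sending $g_i$ to $x_i$.
\end{Lem}

\begin{proof}
Attach a 2-handle to $U$ along a regular fibre, framed by the fibration. Up to orientation, the new boundary is the sum of $L$ and $m$ copies of $S^1\times S^2$ \cite{heil}. Indeed, the annuli over proper arcs in the punctured base close up to spheres. Cutting along $m$ non-separating arcs, and then along arcs separating the singular fibres, leaves $n$ lens spaces. The $i$th has meridians $t$ and $a_ix_i+b_it$, and we let $g_i$ be the class of $x_i$ in it.

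Attaching 3-handles along the $m$ non-separating spheres gives a 4-manifold $W'$ with boundary $L$ and $H_1(W')=H_1(U)/\langle t_U\rangle$. By Alexander duality, $b_2(U)=b_1(V)$ and $b_3(U)=0$. Hence, for either type of base,
$$\chi(W')=\chi(U)+1-m=2-m+b_1(Y)-2b_1(U)=1-2b_1(W').$$
Let $W$ be the result of surgery on $b_1(W')$ circles which form a basis for a complement to the torsion subgroup of $H_1(W')$. Then $\chi(W)=1$ and $b_1(W)=0$. As the boundary is connected, $b_3(W)=0$ too, so $W$ is a rational ball. The image of $H$ in $H_1(W')$ is torsion, so the surgeries do not alter the kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonori}]
Apply Lemma \ref{surgery} to both $U$ and $V$ to get subgroups $A$ and $B$ of $H$. By Lemma \ref{ball}, each has order $|H|^{1/2}$ and $\lambda$ vanishes on each. The presentation shows that $H\to H_1(Y)/\langle t\rangle$ is injective, so $A\cap B$ injects into $(\langle t_U\rangle\oplus\langle t_V\rangle)/\langle t\rangle$. If $t_U$ or $t_V$ is zero then $H=A\oplus B$. In this case every $a_i$ is odd, and the theorem follows, by Lemma \ref{hyperbolic} and Proposition \ref{pairing}.

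Otherwise $t_U$ and $t_V$ have order two and $|A\cap B|\leq2$. The odd order part of $H$ is still the direct sum of those of $A$ and $B$, so $A\cap C_i$ is a 2-group by Lemma \ref{hyperbolic}. For even $a_i$, let $\epsilon_i=(a_i/2)g_i$. If $\epsilon_i\in A$ then $(a_i/2)x_i$ is a multiple of $t_U$ in $H_1(U)$. Doubling gives $0=a_ix_i=-b_it_U=t_U$, a contradiction. Thus $A$ meets every $C_i$ trivially, and likewise so does $B$. Proposition \ref{pairing} applies to both, and gives weak complementary pairs.

Among the indices with $a_i$ even, call $i$ and $j$ equivalent if $a_i=a_j$ and $b_j\equiv\pm b_i^{\pm1}$. Each equivalence class $I$ is a union of pairs $\{i,j\}$ for $A$, and for each of these $\epsilon_i+\epsilon_j=(a_i/2)(g_i+w_i)\in A$. So $\sum_{i\in I}\epsilon_i$ lies in $A$, and similarly in $B$. Different classes give different non-zero elements of $A\cap B$, so there is at most one class.
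\end{proof}

\begin{proof}[Proof of Theorem \ref{ezero}]
Take $A$ from Lemma \ref{surgery}. There is a homomorphism $H_1(U)\to\Q$ sending $t_U$ to $-1$, and it sends $x_i$ to $b_i/a_i$. Therefore
\begin{equation}\label{integral}
\sum k_ig_i\in A\quad\Longrightarrow\quad\sum k_ib_i/a_i\in\Z.
\end{equation}
In particular $A\cap C_i=0$, so Proposition \ref{pairing} applies. Let $\{i,j\}$ be one of the pairs. The presentation shows that $g=g_1+\cdots+g_n$ is in $A$, so
$$0=\lambda(g_i+w_i,\,g-g_i-w_i)=\lambda(w_i,\,g_j-w_i).$$
Since $w_i$ generates $C_j$, it follows that $w_i=g_j$. Then $g_i+g_j\in A$, and \eqref{integral} shows that $b_i+b_j$ is divisible by $a_i=a_j$.
\end{proof}

\end{document}
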